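\documentclass[a4paper,runningheads,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\df}{\emph}
\newcommand{\heading}[1]{\subsubsection*{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poset}{\mathcal{P}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\dtree}{\mathcal{D}}
\DeclareMathOperator{\lab}{lab}

\spnewtheorem{mydefinition}[theorem]{Definition}{\bfseries\upshape}{\upshape}
\spnewtheorem{myexample}[theorem]{Example}{\bfseries\upshape}{\upshape}
\spnewtheorem{myremark}[theorem]{Remark}{\bfseries\upshape}{\upshape}

\title{Hitting Families of Schedules for Trees: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\authorrunning{{}}
\titlerunning{{}}

\begin{document}

\maketitle

\begin{abstract}
A concurrent system can be tested by running its events in several orders,
each consistent with a given partial order. A set of such schedules is
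\emph{$d$-hitting} if every feasible ordering of $d$ events occurs in one of
them. Chistikov, Majumdar, and Niksic proved that the complete binary tree of
height $h$ has a $d$-hitting family of size $f(d) \cdot h^{d-1}$, which for
fixed $d$ is polylogarithmic in the number of events.

We give a short, self-contained proof of this theorem, with the smaller factor
$f(d) = 2^{d-1}(d-1)!$. Each schedule comes from a single local rule: an event
runs in the same phase as its parent, unless one of $d-1$ exceptions postpones
it. We also give a short proof of their bound $4h$ for double trees and $d=3$,
and we show that the exponent $d-1$ cannot be lowered below $d-2$.
\end{abstract}

\section{Introduction}
\label{s:intro}

Suppose that a program has $n$ events, and that it fails whenever some $d$ of
them are executed in a certain order. A tester knows $d$, but knows neither the
events nor the order. How many runs are needed to be sure of seeing the
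failure? One run for every candidate makes up to $n^d$ runs. However, a single
run tries many candidates at once, and a well-chosen test suite can be far
smaller.

\heading{Hitting families of schedules.}
Chistikov, Majumdar, and Niksic~\cite{CMN16} studied this question when the
events are partially ordered. A run, or \df{schedule}, is a linear extension of
the order, and a test suite that is sure to succeed is a \df{$d$-hitting
family}. The central case is that of trees, which arise when every event is
posted by one earlier event, as in asynchronous programs.

Their main theorem states that, for every $d \ge 2$, the complete binary tree of
height $h$ has an explicit $d$-hitting family of size $f(d) \cdot h^{d-1}$.
The proof closes a tuple of events under least common ancestors and records the
result in a \emph{pattern}, which consists of a tree shape, a left--right
embedding, an assignment of layers, and a schedule of the shape. The patterns
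are counted, and a cutting procedure, verified by means of an invariant, turns
each of them into a schedule of the whole tree. A separate construction, by
recursion on block matrices, gives $4h$ schedules for $d=3$, even for the larger
orders called double trees.

\heading{Constructing hitting families from local rules.}
To run $a_1, \ldots, a_d$ in this order, one can execute the path from the root
to $a_1$, then what remains of the path to $a_2$, and so on. Each new piece
branches off an earlier one. Our observation is that three data locate the
branching: the number of the earlier piece, the layer, and the direction. The
$i$th piece thus has only $(i-1) \cdot 2h$ possible descriptions. Moreover, the
descriptions can be applied blindly, as rules, throughout the tree. They may
postpone many irrelevant events, but on the paths to $a_1, \ldots, a_d$ they act
exactly as intended. This gives $(d-1)!\,(2h)^{d-1}$ schedules. The argument
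uses no ancestor closures, no counting of tree shapes, and no cutting procedure.

\heading{Related work.}
The only earlier proof of the main theorem that we know is the one by
patterns~\cite[Sect.~5 and App.~C]{CMN16}; see Nik\v{s}i\'c's
thesis~\cite{Niksic19} for a later account of hitting families. We keep its idea
of remembering a branching point only by layer and direction. The division into
paths also occurs in~\cite[Sect.~3.2]{CMN16}, where the paths are specified in
full and the resulting family has size $O(n^{d-2})$. That $d$ strings can be
told apart at $d-1$ positions is familiar from Patricia
tries~\cite{Morrison68} and Bondy's theorem~\cite{Bondy72}. Our rules resemble
the priority change points of the PCT scheduler~\cite{BKMN10} and of its
extension to partial orders~\cite{OMNBW18}. The guarantees of those schedulers
are polynomial in the number of events, rather than in the height.

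The smallest size of a $2$-hitting family is the dimension of the
order~\cite{DM41}. For antichains, hitting families are the completely
scrambling families of Spencer~\cite{Spencer72}. Our argument for $d=3$ is a
version for partial orders of an idea known for antichains: split the events in
two by a separating system, and list both parts monotonically. Indeed, applied
to an antichain and a Sperner family, Lemma~\ref{l:cut} returns the bound
$2\log_2 n + (1+o(1))\log_2\log_2 n$ of Tarui~\cite{Tarui05}.

\heading{Summary.}
We prove the following, without relying on any cited result.
\begin{itemize}
\item The main theorem of~\cite{CMN16}, for all $d \ge 2$ and with a smaller
factor $f(d)$ (Section~\ref{s:arbitrary}). This proof is our main contribution,
and it needs only the definitions of Sections~\ref{s:pre}
and~\ref{s:overview}.
\item Their theorem on double trees, with the same constants
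(Section~\ref{s:three}).
\item A lower bound of order $h^{d-2}$ (Section~\ref{s:lower}). For fixed $d$,
the lower bounds in~\cite{CMN16} are linear in $h$.
\end{itemize}
Section~\ref{s:testing} explains how to follow our schedules while the tree is
still being discovered.

\section{Schedules and hitting families}
\label{s:pre}

We use the terminology of~\cite{CMN16}.

\heading{Partial orders and schedules.}
Let $(\poset, \le)$ be a finite partial order, whose elements we call
\df{events}. A \df{schedule} lists every event once, with $x$ before $y$
whenever $x < y$. We write $\cdot$ for concatenation of lists. An \df{ideal} is a
set $I \subseteq \poset$ such that $x \le y$ and $y \in I$ imply $x \in I$.

\heading{Admissible tuples.}
A tuple $(a_1, \ldots, a_d)$ of events is \df{admissible} if $a_j \not\le a_i$
whenever $i < j$. In particular, its entries are distinct. A schedule \df{hits}
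the tuple if it lists $a_i$ before $a_j$ whenever $i<j$.

\begin{mydefinition}[$d$-hitting family]
A set of schedules for $\poset$ is \df{$d$-hitting} if each admissible
$d$-tuple is hit by at least one of its members.
\end{mydefinition}

\noindent
Deleting the events outside a subset $\mathcal{Q} \subseteq \poset$ turns a
$d$-hitting family for $\poset$ into one for $\mathcal{Q}$. Upper bounds
therefore pass to suborders.

\section{Hitting families for trees}
\label{s:trees}

\subsection{Notation and overview}
\label{s:overview}

For $h \ge 1$, the \df{complete binary tree} $\tree^h$ is the set of binary
strings of length at most $h$, where $x \le y$ means that $x$ is a prefix of
$y$. Its root is the empty string $\eps$, and it has $n = 2^{h+1}-1$ events. The
\df{layer} of $x$ is its length $|x|$. The \df{parent} of $x \ne \eps$ is
obtained by deleting the last bit.

The smallest $d$-hitting family for $\tree^h$ has size:
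\begin{enumerate}
\item at least $(h-1)(h-2)\cdots(h-d+2)$ for $3 \le d \le h+1$
(Theorem~\ref{th:lower});
\item at most $4h$ for $d = 3$ (Theorem~\ref{th:three});
\item at most $(d-1)!\,(2h)^{d-1}$ for every $d \ge 2$
(Theorem~\ref{th:arbitrary}).
\end{enumerate}
The three proofs are independent of one another.

\subsection{Lower bound: $d$-hitting families have size $\mathrm{\Omega}(h^{d-2})$}
\label{s:lower}

\begin{theorem}
\label{th:lower}
For $3 \le d \le h+1$, every $d$-hitting family for $\tree^h$ has at least
$(h-1)(h-2)\cdots(h-d+2)$ schedules.
\end{theorem}

\noindent
The tuples that are hard to hit start with a leaf, continue with a fixed
unrelated event, and end with $d-2$ events that hang off the path to the leaf.
A schedule can hit only one such tuple per leaf on average. The count is given
in Appendix~\ref{app:lower}.

\section{$3$-hitting families of size $4h$}
\label{s:three}

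The \df{double tree} $\dtree^0$ is a single event. The double tree
$\dtree^{h+1}$ consists of a least event $\bot$, a greatest event $\top$, and
two copies $D_0$, $D_1$ of $\dtree^h$, with no comparabilities between the
copies. Thus $\dtree^h$ has $3 \cdot 2^h - 2$ events and contains $\tree^h$.

\begin{theorem}[{\cite[Sect.~4]{CMN16}}]
\label{th:three}
For $h \ge 1$, the minimum size of a $3$-hitting family for $\dtree^h$ is at
least $2h$ and at most $4h$.
\end{theorem}

\noindent
Call a set of ideals \df{separating} if, for every admissible pair $(x,y)$, one
of the ideals contains $x$ but not $y$. (The least size of such a set is known
as the $2$-dimension of the order; see~\cite{Trotter75}.) The upper bound is
immediate from the next two lemmas.

\begin{lemma}
\label{l:cut}
A partial order with a $2$-hitting family of size $k$ and a separating set of
$m$ ideals has a $3$-hitting family of size at most $km$.
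\end{lemma}

\begin{lemma}
\label{l:double}
$\dtree^h$ has a $2$-hitting family $\{\lambda, \rho\}$ and a separating set of
at most $2h$ ideals.
\end{lemma}

\begin{proof}[of Lemma~\ref{l:cut}]
For each given schedule $\alpha$ and ideal $I$, list first $I$ and then its
complement, both in the order $\alpha$. The result is a schedule, because $I$ is
an ideal. Given an admissible triple $(a,b,c)$, choose $I$ with $a \in I$ and
$c \notin I$. If $b \in I$, choose $\alpha$ that hits $(a,b)$; otherwise, choose
$\alpha$ that hits $(b,c)$. Either way, the new schedule hits $(a,b,c)$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:double}]
For $h=0$ there are no admissible pairs. To pass from $h$ to $h+1$, use
subscripts for copies in $D_0$ and $D_1$. Take the schedules
\[
\bot \cdot \lambda_0 \cdot \lambda_1 \cdot \top
\qquad\text{and}\qquad
\bot \cdot \rho_1 \cdot \rho_0 \cdot \top .
\]
Take the ideal $\{\bot\} \cup I_0 \cup I_1$ for each old ideal $I$, and add
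$\{\bot\} \cup D_0$ and $\{\bot\} \cup D_1$. An admissible pair inside one copy
is hit and separated by induction. Any other admissible pair $(x,y)$ has
$x \in \{\bot\} \cup D_s$ and $y \in D_{1-s} \cup \{\top\}$ for some
$s \in \{0,1\}$. It is separated by $\{\bot\} \cup D_s$ and hit by the schedule
that runs $D_s$ first. \qed
\end{proof}

\noindent
For the lower bound we repeat the argument of~\cite{CMN16}. In $\dtree^h$, take a
chain $\bot = x_0 < x_1 < \cdots < x_{2h} = \top$ through $D_0$ and an event
$z \in D_1$. The $2h$ triples $(x_i, z, x_{i+1})$ are admissible, and no schedule
hits two of them. This proves Theorem~\ref{th:three}.

\section{$d$-hitting families of size $(d-1)!\,(2h)^{d-1}$}
\label{s:arbitrary}

We now prove the main theorem.

\begin{theorem}
\label{th:arbitrary}
For all $d \ge 2$ and $h \ge 1$, the tree $\tree^h$ has an explicit $d$-hitting
family of at most $(d-1)!\,(2h)^{d-1}$ schedules.
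\end{theorem}

\noindent
We will assign a \df{phase} from $\{1, \ldots, d\}$ to every event and run the
phases in turn. Call a map $\varphi \colon \tree^h \to \{1, \ldots, d\}$
\df{monotone} if its value at a child is never smaller than its value at the
parent.

\begin{lemma}
\label{l:phases}
There is an explicit set of at most $(d-1)!\,(2h)^{d-1}$ monotone maps such
that, for each admissible tuple $(a_1, \ldots, a_d)$, one of these maps
satisfies $\varphi(a_i) = i$ for all $i$.
\end{lemma}

\noindent
The theorem follows at once. For each $\varphi$, sort the events by phase, and
lexicographically within a phase (with prefixes first). Parents precede their
children, so this is a schedule. It hits every tuple with $\varphi(a_i) = i$ for
all $i$.

The maps are defined as follows. The \df{label} $\lab(x)$ of an event
$x \ne \eps$ is the pair formed by its layer and its last bit. There are $2h$
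labels.

\begin{mydefinition}[plan]
\label{def:plan}
A \df{plan} is a sequence of \df{rules} $r_2, \ldots, r_d$, where
$r_i = (p_i, t_i)$ consists of a number $p_i \in \{1, \ldots, i-1\}$ and a
label $t_i$. The plan assigns phases from the root down: $\varphi(\eps) = 1$
and, for a child $x$ of $y$,
\[
\varphi(x) =
\begin{cases}
i & \text{if $r_i = (\varphi(y), \lab(x))$ for some $i$ (take the least one),}\\
\varphi(y) & \text{otherwise.}
\end{cases}
\]
\end{mydefinition}

\begin{proof}[of Lemma~\ref{l:phases}]
There are $\prod_{i=2}^{d} 2h(i-1) = (d-1)!\,(2h)^{d-1}$ plans. Each of them
defines a monotone map, because $p_i < i$.

Given an admissible tuple, let $P_i$ be the set of prefixes of $a_i$ that are
not prefixes of any of $a_1, \ldots, a_{i-1}$. By admissibility, $a_i \in P_i$.
The sets $P_i$ are disjoint, and each is a path that runs down from its shortest
element $b_i$ to $a_i$. We have $b_1 = \eps$. For $i \ge 2$, the parent of $b_i$
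is a prefix of an earlier entry, so it lies in $P_{p_i}$ for some $p_i < i$.
Choose the plan with $r_i = (p_i, \lab(b_i))$.

Let $x$ be a child of an event in $P_p$, and let $j \ge 2$. Then
\begin{equation}
\label{eq:key}
r_j = (p, \lab(x)) \quad\Longleftrightarrow\quad x = b_j .
\end{equation}
The implication from right to left is the definition of $r_j$. Conversely, if
$r_j = (p, \lab(x))$, then the parents of $x$ and $b_j$ lie on the same path
$P_p$ and in the same layer, so they coincide. The last bits of $x$ and $b_j$
also coincide, so $x = b_j$.

We show by induction on $|x|$ that $\varphi(x) = i$ for all $i$ and all
$x \in P_i$. This holds for the root. Any other $x \in P_i$ has its parent in
some $P_p$, and by induction the parent has phase $p$. If $x = b_i$, then
by~\eqref{eq:key} exactly the rule $r_i$ applies to $x$, so $\varphi(x) = i$. If
$x \ne b_i$, then $p = i$ and $x$ is none of the $b_j$. By~\eqref{eq:key} no rule
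applies, so again $\varphi(x) = i$. In particular, $\varphi(a_i) = i$. \qed
\end{proof}

\begin{myexample}
In $\tree^2$, the triple $(00, 11, 01)$ gives the paths
$P_1 = \{\eps, 0, 00\}$, $P_2 = \{1, 11\}$, and $P_3 = \{01\}$. The rules are
$r_2 = (1, (1,1))$ and $r_3 = (1, (2,1))$, and the schedule is
\[
\underbrace{\eps \cdot 0 \cdot 00}_{\text{phase } 1} \cdot
\underbrace{1 \cdot 10 \cdot 11}_{\text{phase } 2} \cdot
\underbrace{01}_{\text{phase } 3} .
\]
The events $11$ and $01$ have the same label, but $r_3$ leaves $11$ alone,
because its parent is not in phase~$1$.
\end{myexample}

\begin{myremark}[the factor $f(d)$]
In~\cite{CMN16} the factor in front of $h^{d-1}$ is written $\exp(d)$. It stands
for $4^{2d-1}(2d-1)!/3$, the value obtained in Appendix~C.2 of that paper. Our
factor $2^{d-1}(d-1)!$ is smaller for every $d \ge 2$. No factor of the form
$2^{O(d)}$ can work for all $h$: when $d = 2^h$, the leaves alone require $d!$
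schedules, whereas $h^{d-1} = 2^{O(d \log\log d)}$.
\end{myremark}

\section{From plans to on-the-fly testing}
\label{s:testing}

\heading{Other trees.}
The proof of Lemma~\ref{l:phases} uses two properties of labels: the label
determines the layer, and siblings have different labels. In any rooted tree of
height $h$ and outdegree at most $\mathrm{\Delta}$, label each non-root event by
its layer and its index among its siblings. The same proof then gives a
$d$-hitting family of size at most $(d-1)!\,(\mathrm{\Delta} h)^{d-1}$.

\heading{Trees revealed during execution.}
Suppose that the tree and its sibling indices are fixed, but that children
become visible only when their parent runs. A plan can still be followed, since
the phase of an event depends only on its label and on the phase of its parent.
Keep one queue per phase, put each newly visible event into its queue, and
always serve the first nonempty queue. By monotonicity, the phases run in
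increasing order, which is all that Theorem~\ref{th:arbitrary} needs. The tester
has to know only bounds $h$ and $\mathrm{\Delta}$ in advance. A uniformly random
plan hits any given admissible $d$-tuple with probability at least
$1/\bigl((d-1)!\,(\mathrm{\Delta} h)^{d-1}\bigr)$.

\section{Conclusions}
\label{s:conclusions}

The polylogarithmic bound for trees rests on one fact: a path meets each layer
at most once, so an event that hangs off a known path is identified by its
label. The bound for $d=3$ rests on another: once an ideal separates the outer
events of a triple, only one pair remains to be ordered.

For fixed $d \ge 4$, Theorems~\ref{th:lower} and~\ref{th:arbitrary} place the
optimal size between constant multiples of $h^{d-2}$ and $h^{d-1}$. We do not
know its exact order of growth.

\appendix

\section{Proof of Theorem~\ref{th:lower}}
\label{app:lower}

Let $z$ be the child $1$ of the root, and let $X$ be the set of the $2^{h-1}$
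leaves that begin with $0$. For $x = x_1 \ldots x_h \in X$ and
$2 \le \ell \le h$, let $x^{(\ell)}$ be the sibling of the prefix
$x_1 \ldots x_\ell$. Consider the tuples
\[
\bigl(x,\; z,\; x^{(\ell_1)}, \ldots, x^{(\ell_{d-2})}\bigr),
\]
where $x \in X$ and $\ell_1, \ldots, \ell_{d-2} \in \{2, \ldots, h\}$ are
distinct. The entries of such a tuple are pairwise incomparable, so the tuple is
admissible. There are $|X| \cdot (h-1)(h-2)\cdots(h-d+2)$ of these tuples, so it
suffices to show that a schedule $\alpha$ hits at most $|X|$ of them.

Define the \df{code} of a tuple to be the leaf $y \in X$ obtained from $x$ by
flipping the bits in positions $\ell_1, \ldots, \ell_{d-2}$. We claim that a
tuple hit by $\alpha$ can be recovered from its code and $\alpha$. We know that
$x_1 = 0$. Suppose that $x_1, \ldots, x_{\ell-1}$ have been recovered, and
consider the event $u = x_1 \ldots x_{\ell-1}\, y_\ell$.
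\begin{itemize}
\item If position $\ell$ was not flipped, then $u \le x$, so $\alpha$ lists $u$
before $z$.
\item If position $\ell$ was flipped, then $u = x^{(\ell)}$ is an entry of the
tuple, and $\alpha$ lists it after $z$.
\end{itemize}
Comparing $u$ with $z$ in $\alpha$ therefore reveals whether position $\ell$ was
flipped, and hence reveals $x_\ell$. In this way we recover $x$ and the set
$\{\ell_1, \ldots, \ell_{d-2}\}$. The last $d-2$ entries of the tuple are then
known, and their order is the one given by $\alpha$. Thus the tuples hit by
$\alpha$ have distinct codes, and there are at most $|X|$ of them. \qed

\end{document}
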